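# Arbitrary lattice cluster states at the squeezing limit from a single optical parametric oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spatially structured pump can reconfigure the cluster state emitted by an optical parametric oscillator (OPO). We show that it can in fact produce every periodic graph, in any dimension, with no spurious edges and exactly uncorrelated nullifiers. One OPO is used, followed only by homodyne detection of auxiliary modes and feed-forward. The numbers of pump tones and transverse modes do not depend on the cluster size. For a bipartite lattice with adjacency matrix $A$ and a source of squeezed variance $\sigma$, the nullifier noise can be brought arbitrarily close to $2\sigma\|A\|$. We prove that no arrangement of such squeezers, linear optics and homodyne detectors has lower worst-case noise. An explicit six-tone pump attains this limit for signed cubic and Raussendorf–Harrington–Goyal lattices, with 2.4 dB and 0.6 dB less noise than the clusters obtained from macronodes with one entangled pair per edge.

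## I. Introduction

The largest continuous-variable cluster states are made by interfering two-mode squeezed states multiplexed in time [1,2] or frequency [3]. This macronode approach has been extended to hypercubic lattices using several OPOs [4], to time-frequency lattices [5], to three-dimensional lattices for error correction [6,7], and to arbitrary graphs [8]. In each case the graph is set by an interferometer.

The graph can also be written into the parametric interaction. Any cluster can be approximated if the couplings are individually adjustable [9,10], but a pump tone drives a whole frequency comb at once. Under this constraint, a square lattice is obtained exactly with 15 tones [11], and phase modulation gives hypercubic lattices with weak spurious edges [12]. Lingua *et al.* recently generated square and honeycomb clusters with a multi-tone microwave pump [13]. They observed hidden entanglement, that is, correlations outside the target graph [14], and asked whether pump engineering can suppress it. Three-dimensional clusters have also been realized in the spectral modes of pulsed light [15].

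The transverse profile of the pump gives further control [16]. Barros, Alves, Pfister and Khoury [17] proposed to switch among one-dimensional, square, hexagonal and non-uniform clusters by rotating a second-order pump mode, with a delay line supplying the second dimension.

Here we extend their proposal to all periodic graphs and bring the noise of bipartite graphs down to the minimum that the squeezing allows. The idea is to assign some modes to the cluster and use the others to make the parametric gain uniform.

Section II presents the model and the noise bound. Section III gives a condition for an exact cluster, which Sec. IV fulfills for an arbitrary lattice. Section V contains closed-form pumps, Sec. VI treats devices with one or two transverse modes, and Sec. VII discusses experimental requirements.

## II. Formalism

We consider a nondegenerate OPO with an undepleted pump,

$$
\hat H=\frac{i\hbar\kappa}{2}\sum_{jk}G_{jk}\left(\hat a_j^\dagger\hat a_k^\dagger-\hat a_j\hat a_k\right).\tag{1}
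$$

The signal and idler combs have frequencies $\omega_s+n\delta$ and $\omega_i-n'\delta$. Each line carries the $m$ degenerate Hermite-Gaussian (HG) modes $u_\mu$ of order $m-1$. As in Ref. [17], we assume perfect phase matching and common transverse modes for signal and idler. A pump tone of frequency $\omega_s+\omega_i+p\delta$ and real profile $E_p$ couples the lines with $n-n'=p$:

$$
G_{(s,n,\mu),(i,n',\mu')}=(M_{n-n'})_{\mu\mu'},\qquad (M_p)_{\mu\mu'}=\int d^2r\,E_p\,u_\mu u_{\mu'}.\tag{2}
$$

Each $M_p$ is real and symmetric. Appendix A proves that every such matrix is realized by a pump of order at most $2(m-1)$. Designing a pump therefore amounts to choosing a symmetric Laurent polynomial $M(\zeta)=\sum_pM_p\zeta^p$ with real coefficients. All polynomial variables in this paper have unit modulus. We normalize the pump so that $\|G\|=\max_\zeta\|M(\zeta)\|\le1$, where $\|\cdot\|$ is the spectral norm.

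Let $\hat Q=\hat a+\hat a^\dagger$ and $\hat P=-i(\hat a-\hat a^\dagger)$, so that the vacuum variance is 1. With mode-independent losses, the eigenmodes of $G$ are independent degenerate squeezers. The output covariance matrix is then

$$
V=\mathrm{diag}\,[f(G),f(-G)].\tag{3}
$$

The lossless evolution used in Ref. [17] has $f(x)=e^{2\gamma x}$, with $\gamma$ the squeezing parameter. A cavity with threshold-normalized pump amplitude $g<1$, efficiency $\eta$ and normalized sideband frequency $\Omega$ has $f(x)=1+4\eta gx/[(1-gx)^2+\Omega^2]$ [19]. Both functions increase on $[-1,1]$. Hence $V\ge\sigma\mathbb 1$, where $\sigma=f(-1)$ is the squeezed variance of the source.

A cluster with real adjacency matrix $A$ has nullifiers $\hat{\mathbf N}=\hat{\mathbf p}-A\hat{\mathbf q}$. We allow $(\hat q_j,\hat p_j)$ to differ from the physical quadratures by any single-mode symplectic map. In homodyne detection, such a map only changes the local oscillator phase and the scale of the outcome. This converts weak edges into added noise [20], so that different schemes can be compared.

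Our figure of merit is the *noise* $\nu$, defined as the largest eigenvalue of $\mathrm{cov}\,\hat{\mathbf N}$. For uncorrelated nullifiers, it is simply the largest nullifier variance.

Consider any scheme that starts from a Gaussian state with $V\ge\sigma\mathbb 1$, where $\sigma\le1$, and uses passive optics, vacuum ancillas, homodyne detection and feed-forward displacements. Appendix B shows that for every finite bipartite graph

$$
\nu\ge2\sigma\|A\|.\tag{4}
$$

The spectral norm already appears in the squeezing cost of canonical clusters computed by Gu *et al.* [21]. Equation (4) also covers mixed states, measured ancillas and arbitrary local quadrature conventions.

## III. Exact cluster states from a structured pump

A bipartite graph with $G^2=\mathbb 1$ is known to generate a cluster with adjacency matrix $G$ [11,22]. We need this property only on the modes that will be kept:

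$$
G^2e_j=e_j\quad\text{for every kept mode }j,\tag{5}
$$

where $e_j$ is the basis vector of mode $j$.

Shift the idler phases by $\pi/2$, measure $\hat Q$ on the other modes, and cancel their contribution to the nullifiers by displacements. Appendix C shows that the remaining nullifiers have covariance $2\sigma\mathbb 1$. If the restriction of $G$ to the kept modes is $A/\lambda$, the rescaling $\hat q=\hat Q/\sqrt\lambda$, $\hat p=\sqrt\lambda\hat P$ gives

$$
\mathrm{cov}(\hat{\mathbf p}-A\hat{\mathbf q})=2\sigma\lambda\,\mathbb 1.\tag{6}
$$

This holds at any gain and any uniform loss. In the lossless case, the state before rescaling has the complex graph [22] $Z=\tanh(2\gamma)A/\lambda+i\,\mathrm{sech}(2\gamma)\mathbb 1$, so it contains no hidden entanglement.

Condition (5) can be read from the pump. Suppose that $\|M\|\le1$ and that column $\mu$ of $M(\zeta)$ has unit norm for every $\zeta$. The positive semidefinite matrix $\mathbb 1-M^\dagger M$ then has a vanishing diagonal entry, so $M^\dagger Me_\mu=e_\mu$. Since $M$ is symmetric, $MM^\dagger e_\mu=e_\mu$ as well. These two products describe the idler and signal blocks of $G^2$. Thus (5) holds for transverse mode $\mu$ on every line.

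The two rotated $\mathrm{HG}_{11}$ tones of Ref. [17] do not satisfy (5). In fact, on the ideal infinite comb, every nonzero finite combination of their output quadratures has a variance that diverges as $\gamma\to\infty$ (Appendix C). The graphs of Ref. [17] are therefore low-gain approximations.

## IV. Spatio-spectral cluster states on arbitrary lattices

Consider a periodic bipartite graph whose cells, labeled by $\mathbb Z^d$, contain $n_s$ signal sites and $n_i$ idler sites. Signal site $\alpha$ of cell $x$ is joined to idler site $\beta$ of cell $y$ with real weight $(B_{x-y})_{\alpha\beta}$, and finitely many $B_x$ are nonzero. With $B(z)=\sum_xB_xz_1^{x_1}\cdots z_d^{x_d}$, the norm of the infinite graph is $\|A\|=\max_z\|B(z)\|$. Our main result is the following.

*For every such graph and every $\lambda>\|A\|$, there is a fixed number of transverse modes and a fixed finite list of pump profiles with which one OPO produces any finite induced subgraph, with the covariance (6). Only the frequencies of the tones depend on the size of the subgraph.*

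The norms of growing boxes converge to $\|A\|$, because finitely supported vectors are dense. By Eq. (4), no scheme of the class in Sec. II can keep $\nu$ below a constant smaller than $2\sigma\|A\|$ for all sizes. The construction has three steps.

**Factorization.** Dritschel's theorem [23] states that a matrix trigonometric polynomial that is strictly positive on the $d$-torus equals $H^\dagger H$ for some rectangular matrix polynomial $H$. Apply it to $\lambda^2\mathbb 1-B^\dagger B$, and write $H=H_1+iH_2$, where $H_1$ and $H_2$ have real coefficients. Taking the real part of each coefficient gives

$$
\lambda^2\mathbb 1-B^\dagger B=C^\dagger C,\qquad C=\begin{pmatrix}H_1\\H_2\end{pmatrix}.\tag{7}
$$

**Completion to a symmetric unitary.** Define

$$
W=\frac1\lambda\begin{pmatrix}B\\C\end{pmatrix},\qquad
U=\begin{pmatrix}W&\mathbb 1-WW^\dagger\\0&W^\dagger\end{pmatrix},\qquad
M=\begin{pmatrix}0&U\\U^T&0\end{pmatrix}.\tag{8}
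$$

By Eq. (7), $W^\dagger W=\mathbb 1$. Hence $WW^\dagger$ is a projector, $W^\dagger(\mathbb 1-WW^\dagger)=0$, and $U$ is unitary. Since $W^\dagger(z)=W^T(z^{-1})$, the matrix $M(z)=\sum_xM_xz^x$ is a symmetric unitary Laurent polynomial with real coefficients. Its size is $m=2(n_s+n_i+n_c)$, where $n_c$ is the number of rows of $C$.

We assign signal site $\alpha$ to transverse mode $\alpha$ and idler site $\beta$ to mode $m/2+\beta$. The block of $M$ between these modes is $B/\lambda$. This step adapts unitary dilation [24], and the polynomial completions used in filter design and quantum signal processing [25], to the symmetry required by Eq. (2).

**Placement on the comb.** We use the helical labeling of Ref. [4]. Let the subgraph lie in a box of side $\ell$, and suppose that $M_x=0$ unless all $|x_j|\le r$. Put $L=\ell+r$ and

$$
\phi(x)=x_1+Lx_2+\dots+L^{d-1}x_d.\tag{9}
$$

Cell $x$ occupies the signal and idler lines of index $\phi(x)$, and tone $\phi(x)$ carries $M_x$. Coinciding tones are added. The resulting pump $M(\zeta,\zeta^L,\dots,\zeta^{L^{d-1}})$ is unitary, so (5) holds.

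The matrix $M_t$ couples cells $x$ and $y$ of the box when $\phi(x-y-t)=0$. All coordinates of $x-y-t$ are smaller than $L$ in modulus, so this forces $t=x-y$. The kept modes therefore carry exactly the graph $A/\lambda$, which proves the result.

The limiting value $\lambda=\|A\|$ is also attainable if the number of tones may grow with $\ell$. In that case we substitute $z_j=\zeta^{L^{j-1}}$ first, with $r$ the range of $B$. In one variable, the matrix Fejér–Riesz theorem [23] factors every positive *semi*definite trigonometric polynomial as $H^\dagger H$ with $H$ square. The same construction then works with $m=2n_s+6n_i$.

Periodic graphs with odd cycles are treated in Appendix E. They are also produced exactly with size-independent resources, with covariance $4\sigma\lambda\mathbb 1$. We do not claim optimality for them.

## V. Explicit pumps for two- and three-dimensional clusters

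Common lattices need far fewer modes than Eq. (8) uses. Let $K(z)$ be a symmetric matrix with $K^\dagger K=|K|^2\mathbb 1$ for a scalar function $|K|^2$. Suppose that

$$
|K|^2+\sum_{a=1}^k|t_a|^2=\lambda^2,\qquad \bar t_a=\epsilon_at_a,\quad\epsilon_a=\pm1,\tag{10}
$$

where $K$ and the scalars $t_a$ are Laurent polynomials with real coefficients. Then

$$
M=\frac1\lambda\begin{pmatrix}K&t_1\mathbb 1&\cdots&t_k\mathbb 1\\t_1\mathbb 1&-\epsilon_1K^\dagger&&0\\\vdots&&\ddots&\\t_k\mathbb 1&0&&-\epsilon_kK^\dagger\end{pmatrix}\tag{11}
$$

satisfies $\|M\|\le1$, and the columns of its first block have unit norm (Appendix D). Keeping modes of that block gives the graph defined by $K$, with the covariance (6).

Write $c_j=z_j+z_j^{-1}$ and $s_j=z_j-z_j^{-1}$. These are real and imaginary, respectively, and $|c_j|^2+|s_j|^2=4$. Let $\tau_x$ and $\tau_z$ be Pauli matrices. The following choices satisfy Eq. (10).

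| Lattice | $K$ | $t_a$ | Modes | Tones | $\lambda$ | Degree |
|---|---|---|---|---|---|---|
| Wire | $c_1$ | $s_1$ | 2 | 2 | $2$ | 2 |
| Square | $c_1+s_2$ | $s_1,c_2$ | 3 | 4 | $2\sqrt2$ | 4 |
| Cubic | $c_1\tau_z+c_2\tau_x+s_3\mathbb 1$ | $s_1,s_2,c_3$ | 8 | 6 | $2\sqrt3$ | 6 |
| RHG | same as cubic | same as cubic | 8 | 6 | $2\sqrt3$ | 4 |

In cell $x$ we keep the signal if $\sum_jx_j$ is even and the idler otherwise. For the cubic lattice, we label the two modes of the first block by 0 and 1 and keep mode $x_2\bmod2$. All edges have weight $\pm1$, and the product around each plaquette is $-1$.

Deleting the cubic sites whose coordinates are all even or all odd leaves the Raussendorf–Harrington–Goyal (RHG) lattice [26]. Appendix D shows that its norm is still $2\sqrt3$, and that the signs preserve its six-mode parity checks. Signed edges were previously used to cancel analog errors on this lattice in Ref. [6].

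Thus $\lambda=\|A\|$ in every row, and the limit (4) is attained with a fixed number of tones. The first row is the dual-rail wire [1,3]. In the second, $K$ is the four-tone pump of Ref. [13], and the two extra transverse modes remove its hidden entanglement.

The honeycomb lattice needs three modes and three tones. Take an orthonormal basis $v_0,v_1,v_2$ of $\mathbb R^3$ whose first components all equal $1/\sqrt3$. Then $M=v_0v_0^T+z_1v_1v_1^T+z_2v_2v_2^T$ is unitary and $M_{11}=(1+z_1+z_2)/3$, so $\lambda=3=\|A\|$. This is a macronode splitter absorbed into the pump.

For comparison, take the macronode constructions of Refs. [4,7,8] with Gaussian inputs. They place a two-mode squeezed state on each edge and a balanced splitter at each vertex of degree $D$. Keeping one output per vertex, as in Sec. III, leaves weights $\pm1/D$. Hence $\nu=2\sigma D$ for any choice of signs. The six-tone pump lowers the noise as follows:

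$$
\text{cubic: }12\sigma\to4\sqrt3\,\sigma\quad(2.4\text{ dB}),\qquad
\text{RHG: }8\sigma\to4\sqrt3\,\sigma\quad(0.6\text{ dB}).\tag{12}
$$

For the signed hypercubic lattice in $d$ dimensions, the improvement is a factor $\sqrt d$ (Appendix D). At $d=2$ this matches the edge weight of the bilayer square lattice [5], which uses a delay line.

## VI. Low-order pump structures

**Exact clusters with a second-order pump.** The two downconverted modes of Ref. [17] already suffice for every periodic bipartite graph. Let $S=2n_sn_i+1$. Place signal site $(x,\alpha)$ in $\mathrm{HG}_{10}$ on line $S\phi(x)+\alpha$, and idler site $(y,\beta)$ in $\mathrm{HG}_{01}$ on line $S\phi(y)-n_s(\beta-1)$. Define the real-valued polynomial

$$
R(\zeta)=\sum_{x,\alpha,\beta}(B_x)_{\alpha\beta}\left(\zeta^{p}+\zeta^{-p}\right),\qquad p=S\phi(x)+\alpha+n_s(\beta-1).\tag{13}
$$

Modulo $S$, the index difference of a kept signal-idler pair lies in $\{1,\dots,n_sn_i\}$ and identifies $(\alpha,\beta)$. The tones $p$ therefore create exactly the desired edges. The tones $-p$ fall in other residue classes and join no kept pair.

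For $\lambda\ge\max|R|$, the scalar Fejér–Riesz theorem gives a polynomial $F$ with real coefficients such that $|F|^2=\lambda^2-R^2$. The pump

$$
M=\frac1\lambda\begin{pmatrix}F&R\\R&-\bar F\end{pmatrix}\tag{14}
$$

is symmetric and unitary, so Eq. (6) holds. Its three entries are the spectra of the $\mathrm{HG}_{20}$, $\mathrm{HG}_{11}$ and $\mathrm{HG}_{02}$ pump components.

The size-independent value $\lambda=2\sum|(B_x)_{\alpha\beta}|$ is always allowed. It is generally not optimal, and the number of tones in $F$ may grow with the cluster. For the unsigned hypercubic lattice, we can instead use the lines $\phi(x)$ and $R=\sum_jc_j$ with $z_j=\zeta^{L^{j-1}}$. This gives the optimal $\lambda=2d$ for that graph.

**Approaching the limit without auxiliary transverse modes.** Auxiliary frequencies can serve the same purpose approximately. Let $K$ be any scalar Laurent polynomial with real coefficients, or the $2\times2$ cubic matrix of Sec. V. Put $T=K/\lambda$, with $\rho=\max|T|<1$. Introduce one more lattice variable $w$, and keep only cells whose extra coordinate is zero.

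The Möbius transform $(T+w)(\mathbb 1+wT^\dagger)^{-1}$ is symmetric and unitary, because $T$ and $T^\dagger$ are symmetric and commute. Truncating its geometric series gives

$$
M^{(J)}=T+(1-|T|^2)\sum_{j=1}^J(-T^\dagger)^{j-1}w^j,\tag{15}
$$

with an error of at most $(1+|T|)|T|^J\le2\rho^J$. Only the $w^0$ term joins kept modes, so their graph is unchanged. Moreover, $\|G^2-\mathbb 1\|\le8\rho^J$. By Appendix C, Eq. (6) holds up to $O(\rho^J)$ in norm, uniformly in the cluster size. The number of tones depends only on $J$ and $K$.

A second-order pump therefore approaches the optimal RHG cluster as closely as desired, at the cost of a wider comb. For scalar $K$, Eq. (15) answers the question of Ref. [13] within our model. Additional tones suppress hidden entanglement exponentially in $J$, even with a single spatial mode, provided that the auxiliary lines are measured.

## VII. Experimental feasibility

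The transverse family in use must be degenerate and have uniform losses, which requires compensation of the crystal astigmatism [17]. For a generic Gouy phase, other families do not couple to it resonantly. They must still remain below threshold, and at higher orders this may call for mode-selective loss. Homodyne detection must resolve both frequency and transverse mode. The three-mode lattices are thus much more accessible than the eight-mode RHG design, whose pump contains orders up to 14.

A finite bandwidth introduces no error if the gain is flat over the kept modes and their neighbors. Model the roll-off by $G\to\Phi G\Phi$, where $0\le\Phi\le\mathbb 1$ is diagonal and equals 1 on those modes. Then $(\Phi G\Phi)^2e_j=\Phi G^2e_j=e_j$.

Pump errors do not accumulate with the cluster size. Suppose that amplitude, phase and profile errors satisfy $\sum_p\|\delta M_p\|\le\varepsilon$. In the lossless model, Appendix F gives

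$$
\nu\le2\sigma\lambda\left[1+2\gamma\varepsilon+e^{2\gamma\varepsilon}\left(\frac{\varepsilon}{2\sigma}\right)^2\right].\tag{16}
$$

At 10 dB of squeezing, $\varepsilon=0.02$ raises the noise by less than 6%.

## VIII. Conclusion

One OPO with a structured pump can produce the cluster state of any periodic graph, using a fixed number of tones and transverse modes. For bipartite lattices, $2\sigma\|A\|$ is the exact limit on the worst-case nullifier noise, and six tones attain it for the signed RHG lattice.

This optimality concerns the Gaussian resource state. States with correlated noise may have smaller variances for individual nullifiers, and gate protocols that use every mode of a macronode are judged by other criteria. We have not derived a fault-tolerance threshold, which would also require a model of the non-Gaussian inputs.

## Appendix A: Pump profile for a given coupling matrix

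Let $N=m-1$ and $\xi=\sqrt2(x+iy)/w_0$, where $w_0$ is the waist. The order-$N$ family is spanned by the Laguerre-Gaussian modes $h_ae^{-|\xi|^2/2}$, with $a=0,\dots,N$ and

$$
h_a=\sum_k(-1)^kk!\binom ak\binom{N-a}k\xi^{a-k}\bar\xi^{N-a-k}.
$$

We first show that the products $h_ah_{a'}$ with $a\ge a'$ are linearly independent. Different values of $s=a+a'$ carry different angular momenta, so we may fix $s$. Write $a=s/2+t$ and $a'=s/2-t$, with $t\ge0$. The coefficient of $\xi^{s-j}\bar\xi^{2N-s-j}$ in $h_ah_{a'}$ is

$$
\pi_j(t)=(-1)^j\sum_{k+k'=j}k!\,k'!\binom ak\binom{N-a}k\binom{a'}{k'}\binom{N-a'}{k'}.
$$

This is an even polynomial in $t$. Its leading term is $t^{2j}\sum_{k+k'=j}1/(k!\,k'!)=(2t^2)^j/j!$, so it has degree exactly $j$ in $t^2$.

Let $t_1,\dots,t_n$ be the admissible values of $t$. The matrix $[\pi_j(t_l)]$ with $0\le j<n$ is an invertible triangular matrix times the Vandermonde matrix of the distinct numbers $t_l^2$. It is invertible, which proves independence.

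Independence of the symmetric products does not depend on the basis, so the real functions $u_\mu u_{\mu'}$ with $\mu\le\mu'$ have an invertible Gram matrix. Equation (2) therefore has a real solution $E_p$ in their span for every real symmetric $M_p$. This solution is a polynomial of degree at most $2N$ times a Gaussian of waist $w_0/\sqrt2$. For $N=1$, one may use $\mathrm{HG}_{20}$, $\mathrm{HG}_{11}$ and $\mathrm{HG}_{02}$ of that waist, each of which overlaps exactly one of the three products.

## Appendix B: Lower bound on the nullifier noise

The allowed operations preserve $V\ge\sigma\mathbb 1$, a known limitation on increasing squeezing [27]. Passive optics conjugates $V$ by an orthogonal matrix, a vacuum ancilla appends an identity block, and discarding modes selects a principal submatrix. After a measurement of $\hat Q_0$, a combination $u\cdot\hat{\mathbf x}$ of the remaining quadratures has conditional variance

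$$
\min_b\mathrm{Var}(u\cdot\hat{\mathbf x}-b\hat Q_0)\ge\sigma|u|^2.
$$

Displacements leave conditional variances unchanged, and averaging over outcomes can only increase them.

Write $\hat q_j=\mathbf a_j\cdot(\hat Q_j,\hat P_j)$ and $\hat p_j=\mathbf b_j\cdot(\hat Q_j,\hat P_j)$. The symplectic condition $\det(\mathbf a_j,\mathbf b_j)=1$ implies $|\mathbf a_j||\mathbf b_j|\ge1$.

Because $A$ is bipartite, it has unit eigenvectors $v^\pm$ with eigenvalues $\pm\|A\|$ that differ only by a sign on one vertex class. Let $v_j^2$ denote their common squared components. Then

$$
\mathrm{Var}(v^\pm\cdot\hat{\mathbf N})\ge\sigma\sum_jv_j^2\,\big|\mathbf b_j\mp\|A\|\mathbf a_j\big|^2.
$$

Both variances are at most $\nu$. Averaging them gives

$$
\nu\ge\sigma\sum_jv_j^2\left(|\mathbf b_j|^2+\|A\|^2|\mathbf a_j|^2\right)\ge2\sigma\|A\|.
$$

## Appendix C: Cluster nullifiers for a multi-frequency pump

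### 1. General pump

The idler phase shift is $(\hat Q',\hat P')=(-\hat P,\hat Q)$, and the signals are unchanged. The nullifier $\hat P'_j-\sum_kG_{jk}\hat Q'_k$ equals $e_j^T(\mathbb 1+G)\hat{\mathbf P}$ for a signal and $e_j^T(\mathbb 1-G)\hat{\mathbf Q}$ for an idler.

Even functions of $G$ connect only modes of the same class, and odd functions connect only opposite classes. By Eq. (3), the covariance of these nullifiers is therefore $h(G)$, where

$$
h(x)=\tfrac12\left[(1-x)^2f(x)+(1+x)^2f(-x)\right].
$$

Measure the auxiliary $\hat Q'_k$ and subtract $\sum_{k\,\mathrm{aux}}G_{jk}Q'_k$ from each kept $\hat P'_j$. The nullifiers of the kept subgraph then have the same statistics as the full nullifiers. Their covariance is $\Pi h(G)\Pi$, where $\Pi$ projects onto the kept modes.

Since $h(\pm1)=2\sigma$, we can write $h(x)=2\sigma+\chi(x)(x^2-1)$ with $\chi$ continuous. Thus

$$
\|\Pi h(G)\Pi-2\sigma\Pi\|\le\|(G^2-\mathbb 1)\Pi\|\max_{|x|\le\|G\|}|\chi(x)|.
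$$

The right side vanishes under condition (5), which proves Eq. (6). The estimate also applies when $\|G\|$ slightly exceeds 1, as it may for Eq. (15), provided that the OPO stays below threshold.

In the lossless model, the $Q'Q'$ and $P'Q'$ covariance blocks are $\cosh(2\gamma G)$ and $\sinh(2\gamma G)$. The complex graph is therefore $Z=\tanh(2\gamma G)+i\,\mathrm{sech}(2\gamma G)$, and the measurements delete the auxiliary rows and columns [22]. Condition (5) gives the form quoted in Sec. III. The estimate above, applied to $\mathrm{sech}(2\gamma x)$ in place of $h$, bounds the hidden entanglement when (5) holds approximately.

### 2. Two rotated HG$_{11}$ tones

For the pump of Ref. [17], both coupling matrices are the same multiple of an orthogonal matrix. The coupled lines form infinite paths. Changing the transverse basis line by line along each path turns every link into a multiple of the identity. Hence $G$ is a direct sum of uniform chains with eigenvalues $\cos k$, for any rotation angles.

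On one chain, a finite combination $u\cdot\hat{\mathbf Q}+v\cdot\hat{\mathbf P}$ has variance

$$
\int_0^{2\pi}\frac{dk}{2\pi}\left(|\tilde u(k)|^2e^{2\gamma\cos k}+|\tilde v(k)|^2e^{-2\gamma\cos k}\right),
$$

where $\tilde u$ and $\tilde v$ are trigonometric polynomials. A nonzero trigonometric polynomial cannot vanish on an interval, so the variance diverges as $\gamma\to\infty$ unless $u=v=0$. Different chains and time bins contribute additively. The delay line and Dove prism of Ref. [17] map finite combinations to finite combinations, so the conclusion also holds for the two-dimensional graphs.

## Appendix D: Signed lattices

**Norm of the pump (11).** Label the blocks by $0,\dots,k$. The blocks of $\lambda^2M^\dagger M$ are

$$
(0,0):\ \lambda^2\mathbb 1,\qquad(0,a):\ (t_a-\epsilon_a\bar t_a)K^\dagger=0,\qquad(a,b):\ (\bar t_at_b+|K|^2\delta_{ab})\mathbb 1.
$$

The last array has largest eigenvalue $\sum_a|t_a|^2+|K|^2=\lambda^2$. Hence $\|M\|\le1$, and the columns of the first block have unit norm.

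**Cubic lattice.** The edge between a signal at $x$ and an idler at $y$ has weight $(-1)^{x_2}$ along direction 1, weight $1$ along direction 2, and weight $x_3-y_3$ along direction 3. Let $A_j$ contain the edges along direction $j$. Each plaquette has sign product $-1$, so the $A_j$ anticommute.

It follows that $A^2=\sum_jA_j^2\le12$, and that $A^2$ preserves the parity of each coordinate. Let $v(x)=(-1)^{x_3/2}$ on the all-even sites and $v=0$ elsewhere. Then $A_j^2v=4v$ for each $j$, so $\|A\|=2\sqrt3$.

**RHG lattice.** The nonzero periodic vector $u=(A_1-A_2)v$ is supported on sites with one odd coordinate. Since $(A_1^2-A_2^2)v=0$, the vector $Au$ is supported on sites with two odd coordinates. Both sets of sites survive the deletion, and $A^2u=12u$. Therefore $A_{\rm RHG}^2u=12u$. Deletion cannot increase the norm, so $\|A_{\rm RHG}\|=2\sqrt3$.

For a deleted site $x$, the vector $Ae_x$ is supported on its six neighbors, while $A^2e_x$ is supported on deleted sites. Hence $A_{\rm RHG}Ae_x=0$. The signed sum of those six nullifiers contains only momenta, and it is the parity check.

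**Hypercubic lattice.** Give the edges along direction $j$ the staggered signs $(-1)^{x_1+\dots+x_{j-1}}$ [28]. The $A_j$ again anticommute. With a cell of side 2, one finds $B^\dagger B=\sum_j(2+z_j+z_j^{-1})\mathbb 1$, so $\|A\|=2\sqrt d$. Moreover,

$$
4d\,\mathbb 1-B^\dagger B=\sum_j|z_j-1|^2\,\mathbb 1.
$$

This is a factorization of the form (7) at $\lambda=\|A\|$. It gives $\nu=4\sqrt d\,\sigma$, against $4d\,\sigma$ for macronodes of degree $2d$.

## Appendix E: Graphs with odd cycles

Let $A(z)$ be the Hermitian Fourier symbol of any periodic graph, and let $\lambda>\|A\|$. As in Eq. (7), factor $(\mathbb 1\pm A/\lambda)/2=C_\pm^\dagger C_\pm$ with real coefficients. Set $B=(C_+^\dagger\ \ C_-^\dagger)$ and $\Delta=\mathrm{diag}(\mathbb 1,-\mathbb 1)$. Then

$$
BB^\dagger=\mathbb 1,\qquad B\Delta B^\dagger=A/\lambda.
$$

The projector $C=\mathbb 1-B^\dagger B$ satisfies $B^\dagger B+C^\dagger C=\mathbb 1$. Section IV therefore produces the bipartite graph $B$ with nullifier covariance $2\sigma\mathbb 1$.

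Keep the desired signal nodes and all their idler neighbors, so that the two identities above hold for the finite matrices. The nullifiers $\hat{\mathbf N}_s=\hat{\mathbf p}_s-B\hat{\mathbf q}_i$ and $\hat{\mathbf N}_i=\hat{\mathbf p}_i-B^T\hat{\mathbf q}_s$ obey

$$
\hat{\mathbf N}_s+B\Delta\hat{\mathbf N}_i=\hat{\mathbf p}_s-\frac A\lambda\hat{\mathbf q}_s+B(\Delta\hat{\mathbf p}_i-\hat{\mathbf q}_i).
$$

The left side has covariance $2\sigma(\mathbb 1+BB^T)=4\sigma\mathbb 1$. The last term is removed by measuring $\pm\hat p-\hat q$ on each idler and displacing the signals. Rescaling as in Sec. III gives the graph $A$ with covariance $4\sigma\lambda\mathbb 1$.

## Appendix F: Pump errors

With the complex coupling matrix $G+E$, where $\|E\|\le\varepsilon$, the lossless covariance is $V=e^{2\gamma\Gamma}$. The real symmetric matrix $\Gamma$ differs from $\Gamma_0=\mathrm{diag}(G,-G)$ by $\|E\|$ in norm.

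Before rescaling, a unit combination of the ideal nullifiers is $u\cdot\hat{\mathbf x}$, with $\Gamma_0u=-u$ and $|u|^2=2$. The matrix $Y=\Gamma+\mathbb 1$ therefore satisfies $Y\le2+\varepsilon$ and $|Yu|\le\varepsilon|u|$. Since $(e^{2\gamma y}-1-2\gamma y)/y^2$ increases with $y$,

$$
e^{2\gamma y}\le1+2\gamma y+\tfrac14y^2e^{2\gamma(2+\varepsilon)}\qquad\text{for }y\le2+\varepsilon.
$$

Inserting this in $u^TVu=\sigma\,u^Te^{2\gamma Y}u$, with $\sigma=e^{-2\gamma}$, and multiplying by $\lambda$ gives Eq. (16).
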